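\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Symmetry/Expansion Tradeoffs in Abelian Lifts,\\
with Applications to Explicit Near-Ramanujan Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study random \emph{abelian lifts} of a $d$-regular graph on $M$ vertices.
A Fourier transform along the fibers makes the lift block diagonal, so its expansion
is decided by the worst block.

We prove that the worst block is essentially no worse than the base graph.
For every base graph and every abelian group of order $B\le e^{cM}$, where $c=c(d,\eps)>0$,
all new eigenvalues of a random lift are at most $\lambda_2+\eps$ in absolute value,
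with probability at least $1-e^{-cM}$. Here $\lambda_2$ is the second eigenvalue of the base.
Earlier bounds either lost a constant factor, or required a base graph with very few short cycles
together with $B\le \exp(M^{\delta})$. To our knowledge the result is new even for $B=2$.

The main step shows that a randomly signed graph of bounded degree has norm at most $1+o(1)$
times the largest spectral radius of a ball of radius $R$, whenever $R\gg\log\log M$.
Both this radius and the exponential range for $B$ are of optimal order.
We also construct, in deterministic polynomial time, near-Ramanujan graphs on $N$ vertices
with a free action of any prescribed abelian group, of order $\Theta(N/\log N)$.
\end{abstract}

{\bf keywords:} Expander Graphs, Random Lifts, Block Diagonal Matrices, Trace Method.

\section{Introduction}

\subsection{Background}

Let $G$ be a $d$-regular graph on $M$ vertices, with adjacency eigenvalues
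$d=\lambda_1\ge\lambda_2\ge\dots\ge\lambda_M$, and put $\lambda(G)=\max(\lambda_2,|\lambda_M|)$.
All base graphs in this paper are finite and simple.
For fixed $d$, the Alon--Boppana bound gives $\lambda_2\ge 2\sqrt{d-1}-o(1)$ as $M\to\infty$ \cite{Nilli}.
Graphs with $\lambda(G)\le 2\sqrt{d-1}+\eps$ are called \emph{near-Ramanujan}.
Random regular graphs have this property \cite{Friedman}.

Bilu and Linial \cite{BL} proposed growing large expanders from small ones by \emph{lifting}.
A lift inherits every eigenvalue of its base, so it can never expand better than the base.
The problem is to determine how much worse it expands.

\subsection{Abelian Lifts}

Let $\Gamma$ be an abelian group of order $B$. Give each edge $uv$ of $G$ a label
$g_{uv}\in\Gamma$, with $g_{vu}=-g_{uv}$.
The \emph{$\Gamma$-lift} $\tilde G$ has the $N=MB$ vertices $(u,a)\in V(G)\times\Gamma$,
and joins $(u,a)$ to $(v,a+g_{uv})$ for each edge $uv$.
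The group $\Gamma$ acts freely on $\tilde G$ by automorphisms.
The lift is \emph{random} if the labels of distinct edges are independent and uniform.
The $N-M$ eigenvalues that are not inherited from $G$ are called \emph{new}.

Previous work, reviewed in Section \ref{sec:previous}, leaves two questions open.
\begin{itemize}
\item Does a random lift of an \emph{arbitrary} expander satisfy
$\lambda(\tilde G)\le\lambda(G)+o(1)$, even when $B=2$?
\item Can an abelian lift be near-Ramanujan when $B$ is exponential in $M$?
\end{itemize}

\subsection{Block Diagonal Structure}

Our approach follows the analysis of anisotropic undersampling by Monajemi and Donoho \cite{MD}.
They observed that a Fourier measurement scheme which is exhaustive along one axis
is equivalent to a block diagonal system with $B$ blocks of size $M$.
Recovery must succeed in every block, so the large system is only as good as its weakest link.
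Its typical behavior is therefore read off from the far tail of a single block.
In their problem this displaces the phase transition by an amount of order
$\gamma=\sqrt{2\log(B)/M}$.

An abelian lift has the same form, with the fiber $\Gamma$ as the exhaustive axis.
We use the weakest-link principle at two levels.
\emph{Across} blocks, it reduces the two questions to a tail bound of size $e^{-cM}$ for one block.
\emph{Within} a block, it suggests what that bound should say:
the only way for a block to be bad should be that some small subgraph of $G$ is bad.
This is immediate when $G$ is a disjoint union of small pieces.
In an expander the small subgraphs overlap and cannot be separated,
and most of our work goes into proving the principle in that case.

\subsection{This paper's contribution}

We answer both questions affirmatively. For fixed $d$, Theorem \ref{thm:main} shows that
\[
\lambda(G)\le\lambda(\tilde G)\le\lambda(G)+o(1)
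\qquad\mbox{whenever } M\to\infty \mbox{ and } \gamma\to0,
\]
with probability tending to one. No assumption is made on $G$ or on the structure of the abelian group $\Gamma$.

The proof rests on two results about a single block, which hold for all graphs of bounded degree.
Theorem \ref{thm:local} bounds the typical norm of a block by the spectral radius of the worst ball.
Theorem \ref{thm:tail} makes the failure probability exponentially small,
at the price of replacing balls by subgraphs on a small fraction of the vertices.
The proofs are elementary. Their only outside ingredient is the bounded differences inequality.

\subsection{Application Areas}

\begin{itemize}
\item {\it Building expanders by lifting.}
Any near-Ramanujan graph on sufficiently many vertices can be enlarged by a random abelian lift
with an arbitrarily small loss. Its short cycles need not be tracked or removed.
\item {\it Codes with symmetry.}
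Expanders with a free action of a large cyclic group underlie quasi-cyclic LDPC codes
and the quantum codes of Panteleev and Kalachev \cite{PK}; see also \cite{JMOPT}.
The regime of interest there is $B=\exp(\Theta(M))$.
Section \ref{sec:explicit} supplies such graphs with near-optimal expansion.
\end{itemize}

\subsection{Relation to Previous Work on Random Lifts}\label{sec:previous}

The closest results are the following.
\begin{itemize}
\item Agarwal, Chandrasekaran, Kolla and Madan \cite{ACKM} treat an arbitrary base graph.
They bound the new eigenvalues of a random cyclic lift by $O(\lambda(G))$ for $B\le\exp(O(M/d^2))$.
They also show that abelian lifts cannot expand well once $B\ge\exp(CdM)$.
\item Mohanty, O'Donnell and Paredes \cite{MOP} obtain the sharp value $2\sqrt{d-1}+o(1)$ for random $2$-lifts.
They assume that every ball of radius $R\gg(\log\log M)^2$ contains at most one cycle.
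\item Jeronimo, Mittal, O'Donnell, Paredes and Tulsiani \cite{JMOPT} extend that method.
They construct abelian lifts of suitable bases with $\lambda\le2\sqrt{d-1}+\eps$ for
$B\le\exp(M^{\delta})$, where $\delta=\delta(d,\eps)$.
For $B=\exp(\Theta(M))$ their explicit bound is $\sqrt d$ times a polylogarithmic factor in $d$.
\end{itemize}
We obtain the sharp constant, for every base graph, up to exponential $B$.

Other lines of work address different regimes.
Marcus, Spielman and Srivastava \cite{MSS} prove the existence of a $2$-lift
whose new eigenvalues are at most $2\sqrt{d-1}$ on one side.
Bordenave and Collins \cite{BC} treat random permutation lifts of a fixed base as $B\to\infty$.
Lata{\l}a \cite{Latala} expresses the expected norm of a randomly signed graph
through its small subgraphs, up to a universal constant factor.

Several of our tools are borrowed. The character decomposition of a lift is classical; see \cite{BL,ACKM}.
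Sorting closed walks by their repeated vertices goes back at least to \cite{FK}.
The importance of bridgelessness in bounding sums over graphs is made explicit by Mingo and Speicher \cite{MS}.
Splitting a test vector by the size of its entries comes from \cite{FKS,BL},
and the separation of localized from delocalized contributions is familiar in large deviation theory \cite{CDG}.
The steps we believe to be new are the winding argument of Lemma \ref{lem:wind}
and the construction of short ears in Lemma \ref{lem:ears}.

\section{Finite-$M$ Bounds for a Single Block}

In this section $G$ has $M$ vertices, at least one edge, and maximum degree at most $d$, where $d\ge2$.
It need not be regular or connected. Its adjacency matrix is $A$, and $\|\cdot\|$ is the operator norm.

\subsection{The random matrix}

\begin{dfn}
Fix an integer $p\ge2$. For each edge $uv$, independently, let $\theta_{uv}$ be a uniform
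$p$-th root of unity, and put $\theta_{vu}=\overline{\theta_{uv}}$.
The Hermitian matrix $A_\theta$ has entry $\theta_{uv}$ on each edge and $0$ elsewhere.
We say that $A_\theta$ has {\em random phases of order $p$}.
\end{dfn}

The case $p=2$ is a random signing. None of our bounds depends on $p$.

\subsection{The weakest link}

For $S\subset V(G)$, let $\rho(S)$ be the spectral radius of the subgraph induced on $S$.

\begin{dfn}
For an integer $R\ge1$ and for $\alpha\in(0,1)$, put
\[
\rho_R(G)=\max_{v}\ \rho\big(\{u:\mathrm{dist}(u,v)\le R\}\big),
\qquad
\sigma_\alpha(G)=\max_{|S|\le\alpha M}\rho(S).
\]
\end{dfn}

If all phases inside $S$ happen to equal $1$, then $\|A_\theta\|\ge\rho(S)$.
So small subgraphs are an obstruction to a small norm.
The next two theorems say that they are the only obstruction.

\subsection{The typical norm}

\begin{thm}{\bf (Local bound.)}\label{thm:local}
Let $A_\theta$ have random phases of any order $p\ge2$.
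\begin{itemize}
\item[(a)] For all integers $R,w\ge1$ and all even $K\ge4$,
\[
\big(\E\|A_\theta\|^K\big)^{1/K}\le\rho_R(G)\cdot M^{1/K}\,K^{2/w}\,d^{\,24\sqrt{w/R}} .
\]
\item[(b)] Suppose that $M\ge16$ and that $\eta=\big(\log^2 d\cdot\log\log M\,/R\big)^{1/3}\le1$.
Then, with probability at least $1-M^{-2}$,
\[
\|A_\theta\|\le\rho_R(G)\cdot\exp\Big(42\,\eta+\frac{2}{\log M}\Big).
\]
\end{itemize}
\end{thm}
\begin{proof}
See Appendix \ref{app:local}.
\end{proof}

For fixed $d$ and $R\gg\log\log M$, we conclude that $\|A_\theta\|\le(1+o(1))\rho_R(G)$ with high probability.

Suppose, for example, that every ball of radius $R$ induces at most one cycle.
Such a ball can be oriented with all out-degrees at most one.
Summing $2|x_ux_v|\le\sqrt{d-1}\,x_u^2+x_v^2/\sqrt{d-1}$ over its edges $u\to v$
gives $\rho_R(G)\le2\sqrt{d-1}$.
So for fixed $d$, the asymptotic bound of \cite{MOP} already holds at radius $R\gg\log\log M$.

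\subsection{The far tail}

\begin{thm}{\bf (Exponential tail.)}\label{thm:tail}
For every $d\ge2$ and $\eps,\alpha\in(0,1)$ there are $c_1>0$ and $M_0$ with the following property.
For every $G$ with $M\ge M_0$ vertices and maximum degree at most $d$, and every $p\ge2$,
\[
\Pr\{\|A_\theta\|>\sigma_\alpha(G)+\eps\}\le e^{-c_1M}.
\]
\end{thm}
\begin{proof}
See Appendix \ref{app:tail}.
\end{proof}

\subsection{Smaller Balls?}

The radius $\log\log M$ cannot be lowered in order. This follows from the product rule
for independent blocks that drives \cite{MD}.

Fix $d\ge3$. For each $g$ there is a $d$-regular graph of girth at least $g$
on $m=O(d^{\,g})$ vertices \cite{ES}.
Let $G$ consist of $2^{dm}$ disjoint copies of it, so that $\log\log M=O(g)$.
Balls of radius $R<(g-1)/2$ induce trees, and hence $\rho_R(G)\le2\sqrt{d-1}$.
Now take $p=2$. The probability that no copy receives only plus signs is
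\[
\big(1-2^{-dm/2}\big)^{2^{dm}}\to0,\qquad g\to\infty .
\]
So $\|A_\theta\|=d$ with high probability, although $\rho_R(G)\le 2\sqrt{d-1}$ for a radius $R\ge c_d\log\log M$.

\section{Equivalence with Abelian Lifts}

We now pass from one block to the whole lift. For a character $\chi$ of $\Gamma$,
let $A_\chi$ be the $M\times M$ matrix with entry $\chi(g_{uv})$ on each edge $uv$ and $0$ elsewhere.
The following fact is standard.

\begin{lem}{\bf (Block diagonal form.)}\label{lem:block}
The adjacency matrix of $\tilde G$ is unitarily equivalent to $\bigoplus_\chi A_\chi$.
The trivial character contributes $A$, and the other $B-1$ blocks carry the new eigenvalues.
In a random lift, the block of a character of order $p\ge2$ has random phases of order $p$.
\end{lem}
\begin{proof}
The adjacency operator of $\tilde G$ sends the function $(v,a)\mapsto x(v)\chi(a)$
to the function $(u,a)\mapsto(A_\chi x)(u)\chi(a)$.
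As $\chi$ varies, these functions form mutually orthogonal subspaces that span the whole space.
A character of order $p$ is a homomorphism onto the $p$-th roots of unity,
so it maps a uniform label to a uniform root.
\end{proof}

In an expander, small subgraphs cannot have large spectral radius.

\begin{lem}{\bf (Small sets.)}\label{lem:small}
If $G$ is $d$-regular, then $\rho(S)\le\lambda_2+2d|S|/M$ for every nonempty $S$.
\end{lem}
\begin{proof}
Let $x$ be a unit Perron vector of the subgraph induced on $S$, extended by zero. Then
\[
\rho(S)=\langle x,Ax\rangle\le\lambda_2+(d-\lambda_2)\frac{\langle x,{\bf 1}\rangle^2}{M}.
\]
Now use $\langle x,{\bf 1}\rangle^2\le|S|$ and $\lambda_2\ge-d$.
\end{proof}

\begin{thm}{\bf (Random abelian lifts preserve expansion.)}\label{thm:main}
For every $d\ge3$ and $\eps\in(0,1)$ there are $c>0$ and $M_0$ with the following property.
Let $G$ be any $d$-regular graph on $M\ge M_0$ vertices,
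and let $\Gamma$ be any abelian group of order $B\le e^{cM}$.
Then, with probability at least $1-e^{-cM}$, every new eigenvalue $\mu$ of a random $\Gamma$-lift satisfies
\[
|\mu|\le\lambda_2(G)+\eps .
\]
On this event, $\lambda(G)\le\lambda(\tilde G)\le\lambda(G)+\eps$.
\end{thm}
\begin{proof}
Take $\alpha=\eps/(4d)$, so that $\sigma_\alpha(G)\le\lambda_2+\eps/2$ by Lemma \ref{lem:small}.
Apply Theorem \ref{thm:tail} with $\eps/2$ in place of $\eps$, and put $c=c_1/2$.
By Lemma \ref{lem:block}, each nontrivial block satisfies
\begin{equation}\label{eq:oneblock}
\Pr\{\|A_\chi\|>\lambda_2+\eps\}\le e^{-2cM}.
\end{equation}
There are fewer than $e^{cM}$ such blocks, and a union bound finishes the proof.
\end{proof}

Only $\lambda_2$ enters the bound, yet the new eigenvalues are controlled on both sides.
In particular the theorem covers bipartite expanders.
For small groups we also get a rate.

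\begin{cor}{\bf (Small groups.)}
Fix $d\ge3$, and let $M$ be large and $B\le M$. With probability at least $1-1/M$,
every new eigenvalue of a random $\Gamma$-lift of a $d$-regular graph $G$ satisfies
\[
|\mu|\le\lambda_2(G)+O_d\Big(\big(\log\log M/\log M\big)^{1/3}\Big).
\]
\end{cor}
\begin{proof}
Take $R=\lfloor\log M/(2\log d)\rfloor$.
A ball of radius $R$ has at most $d^{R+1}\le d\sqrt M$ vertices,
so Lemma \ref{lem:small} gives $\rho_R(G)\le\lambda_2+2d^2/\sqrt M$.
Apply Theorem \ref{thm:local}(b) to each nontrivial block, and use $\rho_R(G)\le d$.
\end{proof}

\section{Stylized Application to Explicit Expanders}\label{sec:explicit}

When $B$ is exponential in $M$, time $\exp(O(M))$ is polynomial in the size of the lift.
That is enough time to remove the randomness. The group is given as a product of cyclic groups.

\begin{thm}{\bf (Finding the labels.)}\label{thm:derand}
For every $d\ge3$ and $\eps\in(0,1)$ there are $c'>0$, $M_0$, and a deterministic algorithm as follows.
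Its input is a $d$-regular graph $G$ on $M\ge M_0$ vertices and an abelian group $\Gamma$
of order at most $e^{c'M}$.
In time $\exp(O_{d,\eps}(M))$ it outputs a $\Gamma$-lift of $G$
whose new eigenvalues are at most $\lambda_2(G)+\eps$ in absolute value.
\end{thm}
\begin{proof}
See Appendix \ref{app:derand}.
\end{proof}

\begin{cor}{\bf (Near-Ramanujan graphs with large symmetry.)}
Fix $d\ge3$ and $\eps\in(0,1)$. Given an abelian group $\Gamma$ of order $B\ge2$,
one can construct, in deterministic time polynomial in $B$, a $d$-regular $\Gamma$-lift $\tilde G$
on $N=\Theta_{d,\eps}(B\log B)$ vertices with $\lambda(\tilde G)\le2\sqrt{d-1}+\eps$.
\end{cor}
\begin{proof}
Building on \cite{MOP}, Alon \cite{Alon} proved the following.
For fixed $d$ and $\eps$, and every sufficiently large even $M$,
a $d$-regular graph on $M$ vertices with $\lambda\le2\sqrt{d-1}+\eps/2$
can be constructed in deterministic time polynomial in $M$.
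Take such a base with $M=\Theta(\log B)$ large enough for Theorem \ref{thm:derand}
to apply with $\eps/2$ in place of $\eps$.
\end{proof}

\section{How large can the group be?}

A large group has so many characters that one of them is nearly trivial on any given subgraph.
The pigeonhole argument below is the familiar reason why abelian groups expand poorly.
It extends the obstruction of \cite{ACKM} to subgraphs.

\begin{lem}{\bf (Converse.)}\label{lem:converse}
Let $S\subset V(G)$ induce $m$ edges, and let $q\ge4$ be an integer.
If $B>q^m$, then {\em every} $\Gamma$-lift of $G$ has a new eigenvalue at least $\rho(S)\cos(2\pi/q)$.
\end{lem}
\begin{proof}
Cut the unit circle into $q$ equal arcs.
Two distinct characters send the label of each edge inside $S$ to the same arc.
Their ratio $\chi$ is nontrivial, and $|\arg\chi(g_{uv})|\le2\pi/q$ on these edges.
Test $A_\chi$ on a nonnegative unit Perron vector of the subgraph induced on $S$.
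\end{proof}

We draw two conclusions.
\begin{itemize}
\item Take $G$ regular and $S=V(G)$. Once $B>q^{dM/2}$, every lift has $\lambda_2(\tilde G)\ge d\cos(2\pi/q)$.
So the range $B\le e^{cM}$ in Theorem \ref{thm:main} is optimal apart from the value of $c$.
\item Take $|S|\le\alpha M$. Once $B>q^{d\alpha M/2}$, every lift has a new eigenvalue
at least $\sigma_\alpha(G)\cos(2\pi/q)$.
By Theorem \ref{thm:tail}, a random lift with $B\le e^{c_1M/2}$ is exponentially unlikely to have one above $\sigma_\alpha(G)+\eps$.
So at exponential scale the weakest small subgraph governs the new eigenvalues from both sides.
\end{itemize}

\section{Limitations of Our Work}

\begin{enumerate}
\item {\it Commutativity.}
The winding argument uses that the phases commute.
We prove nothing about lifts by arbitrary permutations.
\item {\it Constants.}
Our $c$ is of size $\exp(-O(d/\eps))$. If a constant-factor loss in $\lambda$ is acceptable,
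the range in \cite{ACKM} depends better on $d$.
When balls of large radius contain at most one cycle, the error term in \cite{MOP} is smaller than ours.
\item {\it Exact bounds.}
We always lose $\eps$ or $o(1)$, so we do not produce exactly Ramanujan graphs.
\item {\it Intermediate group sizes.}
Theorem \ref{thm:main} covers all $B\le e^{cM}$.
The algorithm of Theorem \ref{thm:derand} runs in time polynomial in $N$ only when $B=\exp(\Theta(M))$.
\end{enumerate}

\section{Conclusion}

An abelian lift is a block diagonal system, and it expands as well as its weakest block.
We showed that each block is in turn controlled by the weakest small subgraph of the base,
with exponentially small failure probability.
Consequently a random abelian lift of any bounded-degree regular graph preserves its expansion up to $o(1)$,
as long as $\log B=o(M)$. For each fixed loss $\eps$, the group may be exponentially large,
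and the lift can then be found deterministically in polynomial time.

\appendix

\section{Proof of Theorem \ref{thm:local}}\label{app:local}

We bound $\E\,\mathrm{tr}A_\theta^K$ by counting closed walks.
We first record a few repeated vertices of each walk, which folds the walk into a multigraph.
We then show that this multigraph can be assembled almost entirely from short paths with known endpoints.
Such paths are confined to balls of $G$.

\subsection{Balanced walks and their quotients}

A closed walk $x_0,x_1,\dots,x_K=x_0$ in $G$ is \emph{balanced} if, for every edge,
the numbers of traversals in the two directions are congruent modulo $p$.
The product of the phases along a closed walk has mean $1$ if the walk is balanced, and mean $0$ otherwise.
Hence, for even $K$,
\begin{equation}\label{eq:trace}
\E\|A_\theta\|^K\le\E\,\mathrm{tr}A_\theta^K=\#\{\mbox{balanced closed walks of length }K\}.
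\end{equation}

Let $C_K$ be the cycle whose vertices are the \emph{times} $t\in\mathbb Z/K$
and whose edges are $e_t=\{t,t+1\}$.
For a list $\Pi$ of pairs of times, let $Q_\Pi$ be the multigraph obtained from $C_K$
by identifying the two times in each pair. It still has $K$ edges.
A walk \emph{respects} $\Pi$ if $x_s=x_t$ for every pair $(s,t)$ in $\Pi$.
The closed walks that respect $\Pi$ are exactly the homomorphisms from $Q_\Pi$ to $G$.
If there is at least one, then $Q_\Pi$ has no loops.

The multigraph $Q_\Pi$ is connected and has no bridge, because its edges form one closed trail.
In a connected bridgeless multigraph $Q$, call two edges $e,f$ \emph{equivalent}
if $e=f$ or $Q-\{e,f\}$ is disconnected.
This holds exactly when $e$ and $f$ lie on the same cycles, so it is an equivalence relation.
Its classes are the \emph{series classes}. Two parallel edges count as a cycle of length two.
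Adding a pair to $\Pi$ cannot create a cut, so it can only refine the series classes.

\subsection{Breaking long series classes}

\begin{lem}{\bf (Winding.)}\label{lem:wind}
Let $x$ be a balanced closed walk, and let $\cC$ be a set of $\Lambda\ge4w$ edges of $C_K$.
Then there are times $s,t$ with $x_s=x_t$ such that each of the two arcs of $C_K$ between $s$ and $t$
contains at least $w$ edges of $\cC$.
\end{lem}

\begin{proof}
For $0\le t\le K$, let $\varphi(t)$ be the number of edges of $\cC$ among $e_0,\dots,e_{t-1}$.
Thus $\varphi(0)=0$ and $\varphi(K)=\Lambda$.
Suppose that the conclusion fails. Then, whenever $x_s=x_t$,
the difference $\varphi(s)-\varphi(t)$ is within $w-1$ of a multiple of $\Lambda$.

For each visited vertex $v$, choose one time $\tau$ with $x_\tau=v$, and put $\psi(v)=\varphi(\tau)$.
For each $0\le t\le K$ there are then unique integers $a_t,b_t$ with
\[
\psi(x_t)=\varphi(t)+a_t+\Lambda b_t,\qquad|a_t|\le w-1 .
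\]
Since $x_K=x_0$ and $\varphi(K)=\varphi(0)+\Lambda$, we have $b_K=b_0-1$. Moreover,
\[
\psi(x_{t+1})-\psi(x_t)=\big[\varphi(t+1)-\varphi(t)+a_{t+1}-a_t\big]+\Lambda(b_{t+1}-b_t).
\]
The bracket is at most $2w-1<\Lambda/2$ in absolute value.
So $b_{t+1}-b_t=z(x_t,x_{t+1})$, where $z(u,v)$ is the unique integer nearest to $(\psi(v)-\psi(u))/\Lambda$.

The integer $z(u,v)$ depends only on the directed edge, and $z(v,u)=-z(u,v)$.
Since the walk is balanced, $\sum_tz(x_t,x_{t+1})$ is divisible by $p$.
But this sum equals $b_K-b_0=-1$, a contradiction.
\end{proof}

\begin{lem}{\bf (Few identifications suffice.)}\label{lem:fold}
Every balanced closed walk respects a list $\Pi$ of at most $K/w$ pairs
such that every series class of $Q_\Pi$ has at most $4w$ edges.
\end{lem}

\begin{proof}
Start with the empty list. While some series class $\cC$ has more than $4w$ edges,
add the pair $(s,t)$ supplied by Lemma \ref{lem:wind}. We track the potential
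\[
\Phi=\sum_{\mathrm{classes}\ \cC'}(|\cC'|-w)_+ ,
\]
which lies between $0$ and $K$. Refining a class never increases its contribution to $\Phi$.

After $s$ and $t$ are identified, each of the two arcs between them is a closed trail.
So an edge of one arc lies on a cycle that avoids the other arc,
and edges from different arcs are no longer equivalent.
Let the two arcs contain $a\ge w$ and $b\ge w$ edges of $\cC$.
The contribution of these edges to $\Phi$ falls from $a+b-w$ to at most $(a-w)+(b-w)$.
Each step therefore lowers $\Phi$ by at least $w$, and there are at most $K/w$ steps.
\end{proof}

\subsection{Counting homomorphisms by short ears}

\begin{lem}{\bf (Short ears.)}\label{lem:ears}
Let $Q$ be a connected multigraph with $K$ edges, no loops and no bridges,
whose series classes have at most $\Lambda$ edges.
Then, for every integer $R\ge1$, the number of homomorphisms from $Q$ to $G$ is at most
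\[
M\,\rho_R(G)^K\,d^{\,12K\sqrt{\Lambda/R}} .
\]
\end{lem}

\begin{proof}
Write $\rho=\rho_R(G)$, and note that $\rho\ge1$.
There are at most $Md^K$ homomorphisms, so we may assume $R>144\Lambda$. Put
\[
r=\lfloor R/2\rfloor,\qquad s=\big\lceil\sqrt{\Lambda R}\,\big\rceil .
\]
Then $4s\le R$ and $2s+1\le r$. Also, $Q$ has at most $K$ vertices, since all its degrees are at least two.
Call an edge of $Q$ \emph{exposed} if it lies on no cycle of length at most $R$.

\smallskip\noindent
{\it Step 1: a skeleton.}
Let $U_0$ be a single vertex of $Q$.
As long as some vertex is at distance at least $r$ from $U_{i-1}$, choose one at distance exactly $r$.
Let $P_i$ be a shortest path from $U_{i-1}$ to it, and put $U_i=U_{i-1}\cup P_i$.
The paths are edge-disjoint, so the process stops after $I\le K/r$ steps.
At that point every vertex is within distance $r-1$ of $U_I$.

Let $P_i'$ be $P_i$ with its first $2s+1$ edges removed.
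Each vertex of $P_i'$ is at distance at least $2s+1$ from $U_{i-1}$.
Hence the $s$-neighborhoods of $P_1',\dots,P_I'$ are pairwise disjoint.

\smallskip\noindent
{\it Step 2: the skeleton has few exposed edges.}
Fix $i$, and let $f_1,\dots,f_b$ be the exposed edges of $P_i'$, in order.
Deleting them cuts $P_i'$ into subpaths $T_0,\dots,T_b$, some of which may be single vertices.
Let $Q^\circ=Q-\{f_1,\dots,f_b\}$, and let $Z_j$ be the set of vertices within distance $s$ of $T_j$ in $Q^\circ$.

We claim that the sets $Z_j$ are disjoint. If $Z_j$ met $Z_l$ with $j<l$,
some $u\in T_j$ and $v\in T_l$ would be joined in $Q^\circ$ by a path of length at most $2s$.
Since $P_i$ is a shortest path, its stretch from $u$ to $v$ also has length at most $2s$.
That stretch contains $f_{j+1}$, and the other path does not.
So $f_{j+1}$ would lie on a cycle of length at most $4s\le R$, which is impossible.

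Call $j$ \emph{heavy} if $|Z_j|\ge s$, and let $h_i$ be the number of heavy indices.
Suppose that $1\le j\le b-1$ is not heavy.
Then no vertex is at distance exactly $s$ from $T_j$ in $Q^\circ$, so $Z_j$ is a whole component of $Q^\circ$.
Each edge $f_l$ joins $Z_{l-1}$ to $Z_l$.
Therefore $f_j$ and $f_{j+1}$ are the only edges of $Q$ leaving $Z_j$, and they are equivalent.
It follows that $f_1,\dots,f_b$ splits into at most $h_i+1$ runs, each inside one series class.
Thus $b\le\Lambda(h_i+1)$.

By Step 1, the sets $Z_j$ that come from different paths are disjoint as well, so $\sum_ih_i\le K/s$.
The total number $X$ of exposed edges on $P_1,\dots,P_I$ therefore satisfies
\begin{equation}\label{eq:exposed}
X\le I(2s+1+\Lambda)+\frac{\Lambda K}{s}
\le K\Big(\frac{2s+1+\Lambda}{r}+\frac{\Lambda}{s}\Big)\le12K\sqrt{\Lambda/R}.
\end{equation}
For the last inequality, $R>144\Lambda$ gives $2s+1+\Lambda\le3\sqrt{\Lambda R}$ and $r\ge R/3$.

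\smallskip\noindent
{\it Step 3: assembling $Q$.}
We grow a connected subgraph $D$ of $Q$, starting from the vertex $U_0$, which has $M$ possible images.
We use two kinds of move.
\begin{itemize}
\item Add a single edge with an end in $D$.
A homomorphism of $D$ extends in at most $d$ ways.
\item Add an \emph{ear} of length $t\le R$. This is a path or cycle of $t$ new edges
whose ends lie in $D$ and whose interior vertices do not.
A homomorphism of $D$ extends in at most $\max_{u,v}(A^t)_{uv}\le\rho^t$ ways,
because a walk of length $t$ from $u$ stays in the ball of radius $R$ about $u$.
\end{itemize}
A cycle of length at most $R$ that meets $D$ can be added using ears only,
by cutting it at the vertices it shares with $D$.

Go through the edges of $P_1,P_2,\dots,P_I$ in order. The first end of the current edge is always in $D$.
If the edge is already in $D$, skip it.
If it is not exposed, add a cycle of length at most $R$ through it.
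If it is exposed, add it as a single edge.
This uses at most $X$ single-edge moves. From now on, every vertex is within distance $r-1$ of $D$.

We finish with ears only. If $D$ contains every vertex, each remaining edge is an ear of length one.
Otherwise take a breadth-first forest rooted at the vertices of $D$; its depth is at most $r-1$.
Let $f$ be a forest edge leaving $D$, and let $Y$ be the set of vertices below $f$ in the forest.
Since $f$ is not a bridge, another edge joins some $y\in Y$ to some $y'\notin Y$.
That edge, together with the forest paths from $y$ and $y'$ to $D$,
is an ear of length at most $2r-1\le R$. Add it and repeat.

Each edge of $Q$ is added exactly once, so the number of homomorphisms is at most $M\rho^Kd^X$.
The lemma follows from (\ref{eq:exposed}).
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Pad each list from Lemma \ref{lem:fold} with pairs of the form $(t,t)$
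until it has length $\lfloor K/w\rfloor$. There are at most $K^{2K/w}$ such lists.
Apply Lemma \ref{lem:ears} with $\Lambda=4w$ to each list that arises. By (\ref{eq:trace}),
\[
\E\|A_\theta\|^K\le K^{2K/w}\,M\,\rho_R(G)^K\,d^{\,24K\sqrt{w/R}},
\]
which is part (a).

For part (b), put $L=\log\log M\ge1$, and choose $K=2\lceil\log^2M\rceil$ and $w=\lceil L/\eta\rceil$.
Then $\log K\le4L$ and $L/\eta\le w\le2L/\eta$. Since $\log^2d/R=\eta^3/L$, we obtain
\[
\frac{2\log K}{w}\le8\eta,\qquad
24\sqrt{\frac wR}\,\log d\le24\sqrt2\,\eta\le34\eta,\qquad
\frac{\log M}{K}\le\frac1{\log M}.
\]
By Markov's inequality, $\|A_\theta\|$ exceeds $e^{1/\log M}(\E\|A_\theta\|^K)^{1/K}$
with probability at most $e^{-K/\log M}\le M^{-2}$.
\end{proof}

\section{Proof of Theorem \ref{thm:tail}}\label{app:tail}

We split an extremal vector into a part with small support and a part with small entries.
The first part is controlled for every choice of phases. The second is insensitive to any single phase.
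Write $\sigma=\sigma_\alpha(G)$, put $J=\lceil6d/\eps\rceil$ and $T=2^J/\sqrt\alpha$, and define
\[
F(\theta)=\max\Big\{|\langle y,A_\theta y\rangle|-\sigma\|y\|_2^2\ :\
y\in\mathbb C^M,\ \|y\|_2\le1,\ \|y\|_\infty\le T/\sqrt M\Big\}.
\]

\begin{lem}{\bf (Separability up to $\eps/3$.)}\label{lem:split}
For every choice of phases, $\|A_\theta\|\le\sigma+F(\theta)+\eps/3$.
\end{lem}

\begin{proof}
Let $x$ be a unit vector with $|\langle x,A_\theta x\rangle|=\|A_\theta\|$.
Consider the thresholds $\tau_j=2^j/\sqrt{\alpha M}$ for $0\le j<J$.
Say that $\tau_j$ \emph{cuts} the edge $uv$, written with $|x_u|\ge|x_v|$, if $|x_v|\le\tau_j<|x_u|$.
If $k\ge1$ thresholds cut this edge, then $|x_v|\le2^{1-k}|x_u|$, and so $k|x_u||x_v|\le|x_u|^2$.
Summing over edges gives
\[
\sum_{j=0}^{J-1}\ \sum_{uv\ \mathrm{cut\ by}\ \tau_j}2|x_u||x_v|\le2d .
\]
Choose $j$ for which the inner sum is at most $2d/J\le\eps/3$.

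Write $x=y+z$, where $z$ keeps the entries of modulus greater than $\tau_j$ and $y$ keeps the rest.
Then $z$ has at most $\alpha M$ nonzero entries, so
\[
|\langle z,A_\theta z\rangle|\le\langle|z|,A|z|\rangle\le\sigma\|z\|_2^2 .
\]
Also $\|y\|_\infty\le T/\sqrt M$, so $|\langle y,A_\theta y\rangle|\le\sigma\|y\|_2^2+F(\theta)$.
The cross terms total at most $\eps/3$ by the choice of $j$. Finally, $\|y\|_2^2+\|z\|_2^2=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Take $R=\lfloor\log M/(2\log d)\rfloor$.
For large $M$, a ball of radius $R$ has at most $d\sqrt M\le\alpha M$ vertices, so $\rho_R(G)\le\sigma\le d$.
We also have $F(\theta)\le(\|A_\theta\|-\sigma)_+\le d$. Theorem \ref{thm:local}(b) then gives
\[
\E F\le d\big(e^{42\eta+2/\log M}-1\big)+dM^{-2}.
\]
For this $R$, $\eta\to0$ as $M\to\infty$. So $\E F\le\eps/3$ once $M\ge M_0(d,\eps,\alpha)$.

The bounded differences inequality \cite{McD} states the following.
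If a function of $m$ independent variables changes by at most $\Delta$ when one variable is changed,
then it exceeds its mean by $t$ with probability at most $\exp(-2t^2/(m\Delta^2))$.
For $F$ we have $m\le dM/2$ and $\Delta=4T^2/M$. Taking $t=\eps/3$ yields
\[
\Pr\{F>2\eps/3\}\le\exp\Big(-\frac{\eps^2M}{36\,d\,T^4}\Big).
\]
By Lemma \ref{lem:split}, the theorem holds with $c_1=\eps^2/(36\,d\,T^4)$.
\end{proof}

\section{Proof of Theorem \ref{thm:derand}}\label{app:derand}

We round the phases and use the method of conditional expectations.
Let $c'$ and $M_0$ be the constants of Theorem \ref{thm:main} for $\eps/4$.
Fix an orientation of the edges of $G$.

Cut the unit circle into $q=O(d/\eps)$ equal arcs.
For each arc, fix a complex number with rational real and imaginary parts
that lies within $\eps/(4d)$ of every point of the arc.
Form the Hermitian matrix $\hat A_\chi$ by replacing $\chi(g_{uv})$, on each oriented edge,
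with the number assigned to its arc. Then $\|A_\chi-\hat A_\chi\|\le\eps/4$.

Compute a rational number $t$ with $\lambda_2+\eps/2\le t\le\lambda_2+3\eps/4$.
Call a nontrivial character \emph{bad} if $\|\hat A_\chi\|>t$.
A bad character has $\|A_\chi\|>\lambda_2+\eps/4$.
By (\ref{eq:oneblock}), the expected number of bad characters under random labels is at most $Be^{-2c'M}<1$.

Now fix the labels one edge at a time. At each edge, choose the element of $\Gamma$
that minimizes the conditional expected number of bad characters.
This expectation never increases, so at the end there is no bad character.
Every nontrivial block then satisfies $\|A_\chi\|\le t+\eps/4\le\lambda_2+\eps$.

It remains to bound the running time. There are at most $q^{dM/2}$ assignments of arcs to edges.
For each one, the condition $\|\hat A_\chi\|\le t$ is decided exactly in time polynomial in $M$,
by testing the rational matrices $tI\pm\hat A_\chi$ for positive semidefiniteness.
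For a given character, the conditional probability of an assignment is a product over edges,
and each factor is found by enumerating $\Gamma$.
The total time is $q^{dM/2}(BM)^{O(1)}=\exp(O_{d,\eps}(M))$. \qed

\begin{thebibliography}{99}

\bibitem{ACKM} N. Agarwal, K. Chandrasekaran, A. Kolla and V. Madan.
On the expansion of group-based lifts. \emph{SIAM J. Discrete Math.} 33, 2019.

\bibitem{Alon} N. Alon.
Explicit expanders of every degree and size. \emph{Combinatorica} 41, 2021.

\bibitem{BL} Y. Bilu and N. Linial.
Lifts, discrepancy and nearly optimal spectral gap. \emph{Combinatorica} 26, 2006.

\bibitem{BC} C. Bordenave and B. Collins.
Eigenvalues of random lifts and polynomials of random permutation matrices. \emph{Ann. of Math.} 190, 2019.

\bibitem{CDG} N. Cook, R. Ducatez and A. Guionnet.
Full large deviation principles for the largest eigenvalue of sub-Gaussian Wigner matrices. Preprint, 2023.

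\bibitem{ES} P. Erd\H{o}s and H. Sachs.
Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl. \emph{Wiss. Z. Univ. Halle} 12, 1963.

\bibitem{Friedman} J. Friedman.
A proof of Alon's second eigenvalue conjecture and related problems. \emph{Mem. Amer. Math. Soc.} 195, 2008.

\bibitem{FKS} J. Friedman, J. Kahn and E. Szemer\'edi.
On the second eigenvalue in random regular graphs. In \emph{Proc. STOC}, 1989.

\bibitem{FK} Z. F\"uredi and J. Koml\'os.
The eigenvalues of random symmetric matrices. \emph{Combinatorica} 1, 1981.

\bibitem{JMOPT} F. G. Jeronimo, T. Mittal, R. O'Donnell, P. Paredes and M. Tulsiani.
Explicit abelian lifts and quantum LDPC codes. In \emph{Proc. ITCS}, 2022.

\bibitem{Latala} R. Lata{\l}a.
On the spectral norm of Rademacher matrices. Preprint, 2024.

\bibitem{MSS} A. Marcus, D. Spielman and N. Srivastava.
Interlacing families I: Bipartite Ramanujan graphs of all degrees. \emph{Ann. of Math.} 182, 2015.

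\bibitem{McD} C. McDiarmid.
On the method of bounded differences. In \emph{Surveys in Combinatorics}, 1989.

\bibitem{MS} J. Mingo and R. Speicher.
Sharp bounds for sums associated to graphs of matrices. \emph{J. Funct. Anal.} 262, 2012.

\bibitem{MOP} S. Mohanty, R. O'Donnell and P. Paredes.
Explicit near-Ramanujan graphs of every degree. In \emph{Proc. STOC}, 2020.

\bibitem{MD} H. Monajemi and D. L. Donoho.
Sparsity/undersampling tradeoffs in anisotropic undersampling, with applications in MR imaging/spectroscopy.
arXiv:1702.03062.

\bibitem{Nilli} A. Nilli.
On the second eigenvalue of a graph. \emph{Discrete Math.} 91, 1991.

\bibitem{PK} P. Panteleev and G. Kalachev.
Quantum LDPC codes with almost linear minimum distance. \emph{IEEE Trans. Inform. Theory} 68, 2022.

\end{thebibliography}

\end{document}
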